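# Chain recurrent interval maps and lattice walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok, Činč, Oprocha and Troubetzkoy proved that an interval map is chain recurrent if and only if it is a uniform limit of maps with dense periodic points. We give a short, self-contained proof, in which the map is redrawn as a walk on a fine grid. As by-products we obtain short proofs of their theorems on locally eventually onto maps and on conjugacy classes.

## 1. Introduction

Let $I=[0,1]$. All maps $I\to I$ are continuous, $\rho$ is the uniform metric, and interiors are taken relative to $I$.

An *$\varepsilon$-chain* for $f$ is a sequence $x_0,\dots,x_n$, with $n\ge1$, such that $|f(x_i)-x_{i+1}|<\varepsilon$ for $0\le i<n$. The map $f$ is *chain recurrent* if for every $x\in I$ and $\varepsilon>0$ there is an $\varepsilon$-chain from $x$ to $x$. It is *leo* (locally eventually onto) if every nondegenerate interval is mapped onto $I$ by some iterate. Let $CP$ be the set of maps with dense periodic points, and $\overline{CP}$ its closure.

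**Theorem 1** (Bobok–Činč–Oprocha–Troubetzkoy [2, Theorem 3.1]). *A map $f\colon I\to I$ is chain recurrent if and only if $f\in\overline{CP}$.*

### Previous proofs

The substantial implication is "only if". I know of two proofs.

* The original proof [2] selects finitely many pairwise disjoint closed chains whose union is sufficiently dense. It turns them into periodic orbits of a connect-the-dots map. It then perturbs this map again, subject to four conditions, one of which is an expansion estimate for all intervals. Finally, it uses a common period of the orbits to make intervals grow.
* Karasová and Vejnar [5, Theorems 10 and 13] prove a more general result, for a large class of Peano continua. They first pass to a map that is locally constant on a dense open set, and then enlarge the images of the members of a fine cover. They invoke the theorem of Richeson and Wiseman [8, Corollary 14] that chain recurrence on a continuum implies chain mixing. An infinite sequence of further perturbations [5, Lemma 11] handles the small scales and creates the periodic points.

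Both proofs produce leo approximations.

### What is new

The contribution is the proof in Section 2. The approximating map is written down in one step from $f$ and a grid, and its definition does not mention chains. Each of its affine pieces crosses exactly one grid cell, and this controls all smaller scales automatically.

No chains have to be selected or made disjoint. There is no intermediate map, slope estimate, common period, chain mixing theorem or limiting construction. Chain recurrence is used once, at a boundary point of a union of cells.

Section 3 is not needed for Theorem 1. It shows that our approximations are also leo, and that finitely many of their values can be prescribed. It then reproves the main results of [2] on leo maps and conjugacy classes. These proofs avoid the Barge–Martin decomposition [1], invariant measures and window perturbations, which are used in [2].

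Several ingredients are familiar. The trapping argument in Step 3 goes back to Conley [3]. The sets $A^*$ are the usual outer approximation of a map on a grid [4], and a variant of them is used in [5]. Zigzags in boxes appear in [6], and rounding values to a finite set appears in [7]. Step 2 is the standard cylinder argument for Markov maps.

## 2. Proof of Theorem 1

We use one standard consequence of the intermediate value theorem: if $T$ is a compact interval and $h^n(T)\supset T$, then $h^n$ has a fixed point in $T$.

### Chain recurrent maps lie in $\overline{CP}$

Let $f$ be chain recurrent. Cut $I$ into closed *cells* of length $\delta=1/N$, and call their endpoints *vertices*. For a cell $A$, let $A^*$ be the union of all cells that meet $f(A)$. This is an interval containing $f(A)$ in its interior.

**Step 1: the walk.** For each vertex $a$, let $h(a)$ be a vertex nearest to $f(a)$. If $A=[a,b]$ is a cell, then $h(a),h(b)\in A^*$. Walk, one cell per step, from $h(a)$ to the left end of $A^*$, then to its right end, back to its left end, and finally to $h(b)$. Let $h|_A$ trace this walk, affinely on each step and spending equal time on all steps.

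This defines a continuous map $h$ with $h(A)=A^*$ for each cell $A$. It has two properties:

* **(W1)** Each cell splits into at least two equal intervals, each mapped by $h$ affinely onto a cell.
* **(W2)** $f(A)\subset\operatorname{int}h(A)$ for each cell $A$.

Moreover $\rho(f,h)\le\max_A\operatorname{diam}f(A)+\delta$, which tends to $0$ with $\delta$. It remains to show that $h\in CP$.

**Step 2: small intervals cover cells.** *For every $k\ge0$, each cell splits into intervals of length at most $2^{-k}$, each mapped by $h^k$ affinely onto a cell.*

This is trivial for $k=0$. If $h^k$ maps $T$ affinely onto a cell, then (W1) splits $T$ into at least two equal intervals, each mapped by $h^{k+1}$ affinely onto a cell.

**Step 3: cells cover each other.** *For any cells $A,B$ there is $n\ge0$ with $h^n(A)\supset B$.*

By (W1), each $h^n(A)$ is a union of cells. Hence so is $K=\bigcup_{n\ge0}h^n(A)$, and $K$ is compact. Since $h(K)\subset K$, property (W2) gives
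$$f(K)\subset\operatorname{int}K.$$
Suppose $K\ne I$. As $I$ is connected, there is a point $x\in K\setminus\operatorname{int}K$. Put $\varepsilon=\operatorname{dist}(f(K),I\setminus\operatorname{int}K)>0$. An $\varepsilon$-chain for $f$ starting at $x$ enters $\operatorname{int}K$ at its first step and never leaves. So it cannot return to $x$, a contradiction.

Thus $K=I$. Some $h^n(A)$ therefore contains the midpoint of $B$, and hence all of $B$.

**Conclusion.** By Step 2, any nondegenerate interval contains a compact interval $T$ that lies in a cell $B$ and is mapped onto a cell $A$ by some $h^k$ with $k\ge1$. By Step 3, for some $n$,
$$h^{k+n}(T)=h^n(A)\supset B\supset T.$$
So $T$ contains a periodic point, and $h\in CP$.

### Maps in $\overline{CP}$ are chain recurrent

This is the routine direction, and we argue as in [2]. Given $f\in\overline{CP}$, $x\in I$ and $\varepsilon>0$, choose $g\in CP$ with $\rho(f,g)<\varepsilon$. If $g^n(p)=p$ with $n\ge2$, then
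$$x,\ g(p),\ \dots,\ g^{n-1}(p),\ x$$
is a chain for $f$ with all errors at most $\rho(f,g)+|f(x)-f(p)|+|x-p|$. This is less than $\varepsilon$ when the periodic point $p$ is close enough to $x$. ∎

## 3. By-products

After Step 1 we used only (W1) and (W2), and never that the cells have equal length. This freedom gives a sharper statement.

**Proposition 2.** *Let $f$ be chain recurrent, $\varepsilon>0$, and $E\subset I$ finite. Let $v\colon E\to I$ satisfy $|v(x)-f(x)|<\varepsilon$ on $E$. Then there is a piecewise affine leo map $h\in CP$ with $h|_E=v$ and $\rho(f,h)<\varepsilon$.*

*Proof.* Choose $0<r<\varepsilon$ with $|v-f|\le r$ on $E$. Take a partition into cells of length at most $r$ whose vertices include $E\cup v(E)$. Make it so fine that $\operatorname{diam}f(A)<\varepsilon-r$ for every cell $A$.

Repeat Step 1 with two changes. Put $h=v$ on $E$, and for $A=[a,b]$ replace $A^*$ by the smallest interval containing $A^*$, $h(a)$ and $h(b)$. Every point of this interval is within $r$ of $f(A)$, so $\rho(f,h)<\varepsilon$. Properties (W1) and (W2) still hold. Hence Steps 2 and 3 apply, and $h\in CP$.

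Let $B$ be a cell containing a fixed point of $f$. Then $h(B)$ is a union of cells and a neighbourhood of that point, so $h(B)\supset B$. The sets $h^n(B)$ therefore increase, and by Step 3 they eventually equal $I$. By Steps 2 and 3, every nondegenerate interval has an iterate containing $B$. So $h$ is leo. ∎

Every leo map belongs to $CP$, by the fixed point fact at the start of Section 2.

**Theorem 3** ([2, Theorem 5.3, Remark 5.5, Corollary 5.6 and Theorem 5.8]).

1. *The set $\mathcal L$ of leo maps $f$ with $f(0),f(1)\in(0,1)$ is open and dense in $CP$.*
2. *The leo maps are residual in $\overline{CP}$.*
3. *Every topological conjugacy class in $\overline{CP}$ is nowhere dense in $\overline{CP}$. The same holds for $CP$.*

*Proof of (1).* By Theorem 1 and Proposition 2 with $E=\{0,1\}$, the set $\mathcal L$ is dense in $\overline{CP}$.

For openness, let $f\in\mathcal L$, and let $T_1,T_2,T_3$ be the closed thirds of $I$, from left to right. Choose $n$ with $f^n(T_i)=I$ for all $i$. Choose $0<\eta<1/2$ such that $f$ omits the values $0$ and $1$ on $[0,\eta]\cup[1-\eta,1]$.

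If $g\in CP$ is close enough to $f$, then $g$ also omits these values there, and $g^n(T_i)\supset[\eta,1-\eta]$ for all $i$. Since $g$ has dense periodic points, it is onto. So it takes both values $0$ and $1$ on $[\eta,1-\eta]$. With $m=n+1$ we obtain
$$g^m(T_i)=I\qquad(i=1,2,3).$$

Let $J$ be a nonempty open interval. Each set $T_i\cap g^{-m}(J)$ is nonempty and relatively open in $T_i$. Hence there are $g$-periodic points $p\in T_1$ and $q\in T_3$ with $g^m(p),g^m(q)\in J$. Let $k>m$ be a common multiple of their periods. The interval $g^{k-m}(J)$ contains $p$ and $q$, so it contains $T_2$. Therefore $g^k(J)=I$, and $g\in\mathcal L$.

*Proof of (2).* Let $T\subset(0,1)$ be a nondegenerate compact interval with rational endpoints. If $f$ is leo, then $f^n(T)=I$ for some $n\ge1$, so $g^n(T)\supset T$ for all $g$ near $f$. Thus the maps with a periodic point in $T$ contain an open dense subset of $\overline{CP}$. Intersecting over all $T$ shows that $CP$ is residual in $\overline{CP}$. By (1), $\mathcal L$ is the intersection of $CP$ with an open dense subset of $\overline{CP}$, so it is residual too.

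*Proof of (3).* As in [2], we use the sign of $g^n(1)-g^n(0)$. It is a conjugacy invariant: an increasing homeomorphism preserves both the endpoints and the order, and a decreasing one reverses both.

Let $U$ be a nonempty open subset of $\overline{CP}$, or of $CP$. It contains the relative $\varepsilon$-ball about some leo map $f$. Choose $n\ge2$ such that $f^{n-1}$ maps the $\varepsilon$-neighbourhoods of $f(0)$ and of $f(1)$ onto $I$. Then for any $s,t\in I$ there are $\varepsilon$-chains
$$0=x_0,\dots,x_n=s\qquad\text{and}\qquad 1=y_0,\dots,y_n=t.$$
The chain inequalities are strict. After moving the intermediate points slightly, we may therefore assume that the $2n$ points $x_i,y_i$ with $i<n$ are distinct. Proposition 2, with $v(x_i)=x_{i+1}$ and $v(y_i)=y_{i+1}$, gives $h\in U$ with $h^n(0)=s$ and $h^n(1)=t$.

Thus both open sets
$$\{g\in U: g^n(0)<g^n(1)\}\qquad\text{and}\qquad\{g\in U: g^n(0)>g^n(1)\}$$
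are nonempty. Any conjugacy class misses at least one of them, so it is not dense in $U$. ∎

**Remark.** The phrase "leo maps form an open dense collection" in [2, Theorem 5.3] should be read as in part (1), which is the form given in [2, Remark 5.5]. The set of all leo maps is not open in $CP$. Indeed, take the identity on $[0,\alpha]$ and a rescaled tent map of $[\alpha,1]$ onto itself. These maps lie in $CP$, are not leo, and converge to the tent map as $\alpha\to0$.
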